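\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The tiling threshold for random Wang tiles\\ and random shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a random set of about $cq^2$ square tiles whose sides are coloured from a palette of size $q$. We show that, as $q\to\infty$, it fails to tile the plane with limiting probability $\prod_{k\ge1}(1-c^k)$ if $c<1$, and $0$ if $c\ge1$. At every density the set is aperiodic with probability at most $q^{-1+o(1)}$. Thus Wang's conjecture holds, and the domino problem is decidable, for almost all tile sets. The results extend to higher dimensions, and we also determine the entropy. By the same method, a subcritical random $\Z^d$-shift of finite type in the model of McGoff and Pavlov is finite with high probability. For $d\ge3$ this was known, by work of Broderick, only in part of the subcritical range.
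\end{abstract}

\section{Introduction}

The \emph{domino problem} of Wang \cite{Wang} concerns unit squares with coloured sides, called \emph{tiles}. We receive a finite set $T$ of tiles, with unlimited copies of each. We have to cover the plane with translates of them, side to side, so that touching sides agree in colour. Call a tiling \emph{periodic} if it has only finitely many translates. There are three possible outcomes:
\begin{enumerate}[1.]
\item There is no tiling. By compactness, already some finite square cannot be tiled.
\item There is a periodic tiling.
\item There are tilings, but none is periodic. In this case $T$ is called \emph{aperiodic}.
\end{enumerate}
The first two outcomes have finite certificates, so an exhaustive search, known as Wang's algorithm, decides every instance which is not aperiodic. Wang conjectured that aperiodic sets do not exist. Berger \cite{Berger} refuted this and showed that the domino problem is undecidable, and Jeandel and Rao \cite{JR} found an aperiodic set of only $11$ tiles. How common is each of the three outcomes?

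To make the question precise, fix a dimension $d\ge2$. A tile is now a unit cube whose $2d$ faces are coloured from $[q]=\{1,\dots,q\}$. In the \emph{Wang model}, each of the $q^{2d}$ tiles belongs to $T$ independently with probability $p$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

McGoff \cite{McGoff} for $d=1$, and McGoff and Pavlov \cite{MP} for all $d$, studied the corresponding question in what we call the \emph{block model}. Each pattern of symbols from $[q]$ on a cube of side $n$ is allowed independently with probability $p$, and $X\subseteq[q]^{\Z^d}$ is the shift of finite type formed by the configurations which contain only allowed patterns. For fixed $q,p$ and $n\to\infty$ they found the limiting probability that $X$ is empty. They also showed that w.h.p.\ $X$ is empty or has a periodic point, and that its entropy tends to $\max\{0,\log(pq)\}$.

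Two problems remain after their work. First, it does not cover a growing number of colours, which is the setting of Wang's problem. Blocks can be recoded as tiles, but the resulting tile sets are very special. For Wang tiles, heuristic criteria have been proposed \cite{CC}, but we know of no rigorous result on the threshold. Second, for $pq<1$ the entropy theorem does not say whether $X$ has small positive entropy, has zero entropy, or is even finite. It is w.h.p.\ finite when $d=1$. Broderick \cite{Broderick} proved finiteness for $p<p_0(d,q)$ and obtained the optimal value $p_0=1/q$ for $d=2$, leaving the full range open for $d\ge3$. We solve both problems.

Let $a_d(t)$ be the number of subgroups of index $t$ in $\Z^d$, and put
\[
\Phi_d(c)=\exp\Big(-\sum_{t\ge1}\frac{a_d(t)}{t}\,c^t\Big)\quad\text{for }0\le c<1,
\qquad \Phi_d(c)=0\quad\text{for }c\ge1 .
\]
Since $a_2(t)$ is the sum of the divisors of $t$, for $c<1$ we have $\Phi_2(c)=\prod_{k\ge1}(1-c^k)$, which is Euler's function.

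\begin{theorem}\label{thm:wang}
For every $d\ge2$ there is a constant $K_0$ such that, in the Wang model with $c=pq^d$, both
\[
\Pr[T\text{ has no tiling}]\qquad\text{and}\qquad\Pr[T\text{ has no periodic tiling}]
\]
equal $\Phi_d(c)+O((\log q)^{K_0}/q)$, uniformly in $p\in[0,1]$. In particular, $T$ is aperiodic with probability $O((\log q)^{K_0}/q)$. If $c\le c_0$ for a constant $c_0<1$, then w.h.p.\ $T$ has only finitely many tilings.
\end{theorem}

So Wang's algorithm terminates on almost all tile sets of any density, including the critical one. For example, a random set of about $q^2/2$ square tiles can tile the plane with probability tending to $0.711\ldots$

In the block model we allow either parameter to grow. Below, $\gamma$ ranges over the finite orbits of $[q]^{\Z^d}$ under translation.

\begin{theorem}\label{thm:block}
Fix $d\ge2$ and $c_0<1$. Consider the block model with $n,q\ge2$ and $n+q\to\infty$.
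\begin{enumerate}[$(i)$]
\item If $pq\le c_0$, then w.h.p.\ $X$ is finite, and $\Pr[X=\emptyset]=\prod_\gamma(1-p^{|\gamma|})+o(1)$.
\item The probability that $X$ is non-empty and has no periodic point tends to $0$, uniformly in $p$.
\end{enumerate}
\end{theorem}

For fixed $q$ and $p$, the formula in $(i)$ and the limit in $(ii)$ are due to McGoff and Pavlov, and our argument gives a short new proof of them. Their entropy theorem shows that the threshold $pq=1$ for finiteness is optimal. Our last result shows the same for Wang tiles. The \emph{entropy} $h(T)$ is the limit of $\ell^{-d}\log P_\ell$, where $P_\ell$ is the number of restrictions of tilings to a cube of side $\ell$.

\begin{theorem}\label{thm:entropy}
Fix $d\ge2$. In the Wang model with any $p=p(q)$ such that $c=pq^d\ge1$, w.h.p.\ $h(T)=\log c+o(1)$.
\end{theorem}

The proofs use only standard probabilistic inequalities, all of which can be found in \cite{AS}. The main difficulty is that a tiling uses the same tiles many times, so their presence in $T$ is paid for only once. We therefore count \emph{sets} of tiles. Each set is cut into parts which can be assembled in only one way, and we show that it is described by a bounded number of parameters per defect.

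Cutting an assembly into rigid parts, and taking first moments over configurations so small that their shapes are negligible against powers of $q$, are techniques used for random jigsaw puzzles by Nenadov, Pfister and Steger \cite{NPS}; see also \cite{BFM}. Comparing emptiness with the absence of short periodic orbits, and describing a pattern through its repeated blocks, are ideas from \cite{McGoff,MP}. Those papers also bound entropy from below by a second moment count of periodic points.

\section{Notation and preliminaries}

Logarithms are natural, implicit constants depend only on $d$ and $c_0$, and $(q)_t=q(q-1)\cdots(q-t+1)$. We use the bounds
\begin{equation}\label{eq:ad}
t\le a_d(t)\le t^{d^2}.
\end{equation}
For the first, consider the subgroups $\{v: v_1+jv_2\equiv0 \pmod t\}$ with $j\in[t]$. For the second, note that a subgroup of index $t$ contains $t\Z^d$ and has $d$ generators.

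A tile $\tau$ has a \emph{minus face} and a \emph{plus face} in each direction $i\in[d]$, with colours $\tau_i^-$ and $\tau_i^+$. Colours in different directions are always regarded as different. A \emph{patch} over a set $S$ of tiles is a map $x$ from a box in $\Z^d$ to $S$ such that $x(v)_i^+=x(v+e_i)_i^-$ whenever both cells lie in the box.

An \emph{$m$-block} is a map $\{0,\dots,m-1\}^d\to[q]$, and its \emph{corner symbol} is its value at $0$. For $x\in[q]^{\Z^d}$, we write $x[v;m]$ for the block $u\mapsto x(v+u)$. When $m\ge2$ we view an $m$-block as a tile. The colour of its minus (resp.\ plus) face in direction $i$ is the pattern, up to translation, obtained by deleting its last (resp.\ first) layer in that direction. If $T$ is the set of allowed $n$-blocks, then $X$ is in bijection with the set of tilings by $T$. To treat the two models together, we put
\[
\begin{array}{llll}
c=pq^d, & \theta=1, & n=1 & \text{in the Wang model},\\
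c=pq, & \theta=1/d & & \text{in the block model},
\end{array}
\]
and in both cases
\[
L=n+\lceil\log q\rceil,\qquad \eta=L^{-d-4},\qquad M=L^{d(d+8)}.
\]
We always assume that $L$ is sufficiently large.

Let $S$ be a finite non-empty set of tiles. It is \emph{connected} if the graph joining tiles which share a colour is connected. A tile of $S$ is \emph{deep} if it is the centre of some patch on $[-n,n]^d$ over $S$, and \emph{shallow} otherwise. The \emph{parameters} $(t,b,z)$ of $S$ are its size $t$, its number $b$ of shallow tiles, and its \emph{excess}
\[
z=(\text{number of colours in }S)-dt .
\]
Two sets have the same \emph{type} if some bijection between them preserves which faces have equal colours and which do not.

A colour is \emph{regular} in $S$ if it occurs on exactly one plus face and exactly one minus face. A face is regular if its colour is. Put $\sigma_i\tau=\tau'$ if $\tau_i^+=(\tau')_i^-$ and this colour is regular. This defines partial injections $\sigma_1,\dots,\sigma_d$ of $S$. The \emph{link graph} of $S$ has the edges $\{\tau,\sigma_i\tau\}$. Its components are rigid in the following sense, where $a\in\{1,-1\}$.
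\begin{quote}
$(*)$ If a patch over $S$ has $\tau$ at $v$, contains the cell $v+ae_i$, and $\sigma_i^a\tau$ is defined, then it has $\sigma_i^a\tau$ at $v+ae_i$.
\end{quote}

We call $S$ a \emph{torus} if it is connected, all its tiles are deep and all its colours are regular. By $(*)$, the $\sigma_i$ are then commuting permutations which act transitively. Hence the tilings by $S$ form a single orbit of size $|S|$, and each of them uses every tile of $S$.

Our first lemma counts structures which look like a torus away from a few points. A \emph{$d$-frame} is a finite set with partial injections $\sigma_1,\dots,\sigma_d$ and a subset of \emph{marked} points, such that:
\begin{itemize}
\item for every unmarked $y$, all $\sigma_i^{\pm1}y$ are defined, and $\sigma_i^a\sigma_j^{a'}y$ and $\sigma_j^{a'}\sigma_i^ay$ are defined and equal for all $i\ne j$ and $a,a'\in\{1,-1\}$;
\item every component of the graph with edges $\{y,\sigma_iy\}$ contains a marked point.
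\end{itemize}
The proof is a version of the cylinder decomposition of a square-tiled surface. For permutations which commute exactly, compare \cite{ABDV}.

\begin{lemma}\label{lem:frames}
Up to isomorphism, there are at most $(t+1)^{d(d+1)s}$ $d$-frames with at most $t$ points, exactly $s$ of which are marked.
\end{lemma}

\begin{proof}
We use induction on $d$, starting from $d=0$, where all points are marked and there is at most one frame. Let $d\ge1$. A \emph{layer} is a component with respect to $\sigma_1,\dots,\sigma_{d-1}$, and it is \emph{clean} if it has no marked point. The union $F$ of the layers which are not clean is a $(d-1)$-frame.

On a clean layer, each of $\sigma_d$ and $\sigma_d^{-1}$ is defined everywhere and commutes with all $\sigma_i^{\pm1}$, $i<d$. It therefore maps the layer isomorphically onto a layer. Start from a clean layer and apply $\sigma_d^{-1}$ repeatedly. If we never reached $F$, then by injectivity we would return to the start, and the layers visited would form a component without a marked point. So the clean layers are partitioned into towers
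\[
\sigma_dA,\ \sigma_d^2A,\ \dots,\ \sigma_d^{H(A)}A,
\]
one of height $H(A)\ge0$ above each layer $A$ of $F$. For $y\in A$ put $\rho(y)=\sigma_d^{H(A)+1}y$, when this is defined. Then $\rho$ is a partial map from $F$ to $F$. The frame is determined up to isomorphism by $F$, the heights and $\rho$.

Since $F$ has at most $s$ layers, there are at most $(t+1)^s$ choices for the heights. If $y\in F$ is unmarked, then so are all points of the tower above it, and hence
\[
\rho(\sigma_i^{\pm1}y)=\sigma_i^{\pm1}\rho(y)\qquad(i<d).
\]
By following shortest paths in $F$ from the marked points, we see that $\rho$ is determined by its restriction to the marked points and their neighbours in $F$. There are at most $(2d-1)s$ of these, with at most $t+1$ possibilities each. Thus each $F$ extends in at most $(t+1)^{2ds}$ ways, which completes the induction.
\end{proof}

\begin{lemma}\label{lem:types}
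There is a constant $C=C(d)$ for which the following holds.
\begin{enumerate}[$(i)$]
\item Let $S$ be connected, with parameters $(t,b,z)$ and $I$ irregular faces. Then $z\le db$ and $I\le 8db-6z$, and the link graph has at most $\max\{1,I\}$ components. In particular, if $b=z=0$ then $S$ is a torus.
\item Connected sets with parameters $(t,b,z)$ have at most $(2t)^{C(1+b+|z|)}$ types.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: Let $\deg(a)$ be the number of faces with colour $a$, so that $\sum_a(\deg(a)-2)=-2z$. Call a colour \emph{one-sided} if it occurs only on plus faces or only on minus faces. Deep tiles have no such colours, so one-sided colours have total degree at most $2db$. All other colours have degree at least $2$, which gives $z\le db$.

An irregular colour which is not one-sided has $\deg(a)\ge3$, and so $\deg(a)\le3(\deg(a)-2)$. A one-sided colour satisfies $\deg(a)\le3(\deg(a)-2)+4\deg(a)$. Summing gives $I\le-6z+8db$. Finally, a component of the link graph without an irregular face shares no colour with the rest of $S$, so it is all of $S$.

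$(ii)$: Mark the shallow tiles, the tiles with an irregular face, the neighbours of the latter in the link graph, and one arbitrary tile. This marks $s\le1+b+(2d+1)I$ tiles, at least one in each component. If $\tau$ is unmarked, then $\sigma_i^a\sigma_j^{a'}\tau$ is defined for $i\neq j$. By $(*)$ it equals the tile at $ae_i+a'e_j$ in a patch centred at $\tau$, and so does $\sigma_j^{a'}\sigma_i^a\tau$. Thus we obtain a $d$-frame.

The type of $S$ is determined by this frame and by the partition of the irregular faces into colour classes, for which there are at most $(2t)^I$ choices. The claim follows from Lemma~\ref{lem:frames} and $(i)$ after summing over the at most $t$ values of $s$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $2\le m\le n$. There are at most $q^{t+\min\{z,0\}/d+n^db}$ sets of $m$-blocks of any given type with parameters $(t,b,z)$.
\end{lemma}

\begin{proof}
We specify the corner symbols of all blocks, and the shallow blocks in full. The corner symbol of a block is determined by the colour of any one of its minus faces, and some direction has at most $t+z/d$ colours. So there are at most $q^{t+\min\{z,0\}/d}$ choices for the corner symbols, and at most $q^{n^db}$ for the shallow blocks.

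This determines the deep blocks too. Indeed, for each deep $\tau$ the type supplies a patch $y$ on $[-n,n]^d$ with $y(0)=\tau$. The matching rule says that $y(v)(u)=y(v+e_i)(u-e_i)$ whenever $u_i\ge1$. Hence $\tau(u)$ is the corner symbol of $y(u)$.
\end{proof}

In the Wang model a type has at most $q^{dt+z}$ realisations, and $z\le\min\{z,0\}+db$. It follows that in both models the expected number of connected subsets of $T$ with parameters $(t,b,z)$ is at most
\begin{equation}\label{eq:first}
c^t\,(2t)^{C(1+b+|z|)}\,q^{\theta\min\{z,0\}+dn^db}.
\end{equation}

This bound is useful when $b$ is much smaller than $t$. The familiar ball-growing argument finds such sets in every tiling. Fix a cell $v$. In the block model, for a configuration $x$ and $1\le m\le n$, let
\[
S(m,r)=\{x[w;m] : w\in v+[-r,r]^d\}.
\]
In the Wang model, let $S(1,r)$ be the set of tiles which a tiling $x$ has in $v+[-r,r]^d$.

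\begin{lemma}\label{lem:growth}
There is an $r\ge0$ such that for all $1\le m\le n$,
\[
|S(m,r+n)|\le M\qquad\text{and}\qquad |S(m,r+n)|\le(1+\eta)|S(m,r)|.
\]
As a set of tiles (with $m\ge2$ in the block model), $S(m,r+n)$ is connected and has $b\le\eta t$.
\end{lemma}

\begin{proof}
Let $J=L^{d+6}$. For $r\le nJ$ all the sets have size at most $(2nJ+1)^d\le M$. If none of $r=0,n,\dots,(J-1)n$ works, then $\prod_m|S(m,r)|$ grows by a factor of at least $1+\eta$ in each of $J$ steps. This gives $e^{L^2/2}\le(1+\eta)^J\le M^n=e^{O(L\log L)}$, a contradiction. The set $S(m,r+n)$ consists of the tiles of a patch, so it is connected, and every element of $S(m,r)$ is deep in it.
\end{proof}

\section{Proof of Theorem \ref{thm:wang}}

The following proposition applies to both models whenever there are many colours.

\begin{proposition}\label{prop:many}
There is a constant $K=K(d)$ such that, if $q^\theta\ge L^K$ and $c\le1-L^{-2}$, then:
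\begin{enumerate}[$(i)$]
\item with probability at least $1-L^Kq^{-\theta}$, in every tiling by $T$ the tiles used form a torus of size at most $M$;
\item the probability that $T$ contains no torus of size at most $M$ differs from $\Phi_d(c)$ by at most $L^Kq^{-\theta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M$ is a fixed power of $L$, we can take $K$ so large that $4^6(4M)^Cq^{-\theta}\le1/2$ and that $L^K$ dominates each fixed power of $M$ below. We first bound the number of two kinds of connected subsets of $T$.

\medskip\noindent\textbf{Almost closed sets:} those with $t\le M$ and $1\le b\le\eta t$.

Fix $t$ and $b$, and sum \eqref{eq:first} over $z\le db$. The terms with $z<0$ form a geometric series with ratio at most $1/2$. As $n^d\log q\le L^{d+1}$, the sum is at most
\[
c^t\exp\big(O(bL^{d+1})\big)\le\exp\big(-t/L^2+O(t/L^3)\big).
\]
Here $t\ge1/\eta=L^{d+4}$. So the expected number of almost closed sets is at most $M^2\exp(-L^{d+2}/2)\le1/q$.

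\medskip\noindent\textbf{Branched sets:} those with $t\le2M$, $b=0$ and $z\le-1$.

Let $Z$ be the sum of $4^{6|z|}$ over the branched subsets of $T$. By \eqref{eq:first},
\begin{equation}\label{eq:Z}
\E Z\le2M(4M)^C\sum_{j\ge1}\big(4^6(4M)^Cq^{-\theta}\big)^j=O(M^{2C+1}q^{-\theta}).
\end{equation}
Suppose that two distinct tori $S,S'$ of size at most $M$ share a colour. Their union $U$ is connected and has $b=0$, so $z\le0$. If $z=0$, then $U$ is a torus. A tiling by $S$ or by $S'$ would then use every tile of $U$, giving $S=U=S'$. Hence $U$ is branched.

\medskip
$(i)$: Assume that $T$ has no subset of either kind, and consider a tiling. For any cell $v$, the set $S(n,r+n)$ from Lemma~\ref{lem:growth} has $b=0$, and therefore also $z=0$. So the tile at $v$ belongs to a torus of size at most $M$ in $T$. The tori obtained for adjacent cells share a colour, so they coincide.

$(ii)$: Let $\mathcal T$ be the family of all possible tori of size at most $M$. Put $\mu=\sum_{S\in\mathcal T}p^{|S|}$, and let $\Delta$ be the sum of $p^{|S\cup S'|}$ over ordered pairs of distinct intersecting members of $\mathcal T$. The inequalities of Harris and Janson \cite{AS} state that
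\begin{equation}\label{eq:janson}
\prod_{S\in\mathcal T}(1-p^{|S|})\le\Pr[T\text{ contains no member of }\mathcal T]\le e^{-\mu+\Delta}.
\end{equation}
As $p\le1/q$, the left side is at least $e^{-(1+p)\mu}\ge e^{-\mu}-1/q$.

For a pair counted by $\Delta$, the union $U$ is branched. Applying $(*)$ to tilings by $S$ and by $S'$ shows that each of $S,S'$ is a union of components of the link graph of $U$. By Lemma~\ref{lem:types} there are at most $6|z|$ components, so $U$ arises from at most $4^{6|z|}$ pairs. Thus $\Delta\le\E Z$.

It remains to compute $\mu$. A torus of size $t$ with a distinguished tile gives a tiling whose stabiliser $\Lambda$ has index $t$. In the Wang model, such tilings correspond exactly to $d$-tuples of injections $\Z^d/\Lambda\to[q]$, which give the colours of the minus faces. So there are $a_d(t)(q)_t^d/t$ tori of size $t$. In the block model, each such tiling comes from a map $\Z^d/\Lambda\to[q]$, and every injective map gives one. So the number of tori lies between $a_d(t)(q)_t/t$ and $a_d(t)q^t/t$. In both cases, by \eqref{eq:ad},
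\[
\mu=\sum_{t\le M}\frac{a_d(t)}{t}c^t\big(1-O(t^2/q)\big)=-\log\Phi_d(c)+O(M^{d^2+2}/q).
\]
Here we used that the tail of the series is at most $\sum_{t>M}t^{d^2}e^{-t/L^2}\le1/q$. Together with \eqref{eq:Z} and \eqref{eq:janson}, this proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wang}]
Here $L=1+\lceil\log q\rceil$, so $q\ge L^K$ for large $q$. If $c\le1-L^{-2}$, all claims follow from Proposition~\ref{prop:many}, since $T$ contains finitely many tori and each gives one finite orbit of tilings.

By \eqref{eq:ad} we have $\Phi_d(c)\le e^{-c/(1-c)}$ for $c<1$, and so $\Phi_d(c)\le1/q$ for all $c\ge1-L^{-2}$. Both probabilities in the theorem are non-increasing in $p$. They are $O(L^K/q)$ at $c=1-L^{-2}$, and hence for all larger $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:block}}

We begin with $(i)$. By passing to subsequences, it suffices to treat the following two cases.

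\medskip\noindent\textbf{Case 1:} $q^{1/d}\ge L^{2K}$.

By Proposition~\ref{prop:many}, w.h.p.\ $X$ is finite, and it is empty with probability $\Phi_d(c)+o(1)$. The number of orbits of size $t$ lies between $a_d(t)(q)_t/t$ and $a_d(t)q^t/t$. Since $q\to\infty$ and $\sum_ta_d(t)c_0^t$ converges, we get $\prod_\gamma(1-p^{|\gamma|})=\Phi_d(c)+o(1)$.

\medskip\noindent\textbf{Case 2:} $q^{1/d}<L^{2K}$.

Now $n\to\infty$, $L=(1+o(1))n$ and $\log q=O(\log n)$. Negative excess no longer pays for the number of types. We therefore pass to shorter blocks, for which the excess is small, and use them to describe many allowed $n$-blocks cheaply.

Let $x\in X$ and $v\in\Z^d$, and take $r$ from Lemma~\ref{lem:growth}. Put $\delta=M^{3/n}-1=\Theta((\log n)/n)$. The numbers $|S(m,r+n)|$ lie between $1$ and $M$, so there is an integer $m\in[2n/3,n]$ with
\[
|S(m,r+n)|\le(1+\delta)|S(m-1,r+n)|.
\]
Let $S=S(m,r+n)$, with parameters $(t,b,z)$, and let $S_0=S(m,r)$. Each minus face of $x[w;m]$ determines $x[w;m-1]$, so $S$ has at least $(1-\delta)t$ colours in each direction. Since also $z\le db$ and $\eta\le\delta$, we have
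\begin{equation}\label{eq:params}
t\le M,\qquad b\le\eta t,\qquad |z|\le d\delta t,\qquad |S_0|\ge(1-\eta)t .
\end{equation}
We claim that w.h.p.\ $t<n^{1/3}$ for all choices of $x$ and $v$.

Let $\lambda=2\lfloor n/20\rfloor$. Choose a maximal set $R\subseteq S_0$ whose elements are at pairwise distance more than $\lambda$ in the link graph of $S$. The balls of radius $\lambda/2$ around them are disjoint, and each is a whole component or has more than $\lambda/2$ elements. By Lemma~\ref{lem:types} and \eqref{eq:params} there are $O(1+\delta t)$ components. Hence $|R|=O(1+\delta t)$.

For each $\tau\in R$ pick a position $w_\tau\in v+[-r,r]^d$ with $x[w_\tau;m]=\tau$, and define the \emph{witness}
\[
W=\big\{x[w;n] : \tau\in R,\ w\in w_\tau+[-\lambda,\lambda]^d\big\}\subseteq T .
\]
It has two properties.
\begin{itemize}
\item \emph{It is large.} Every element of $S_0$ is within distance $\lambda$ of some $\tau\in R$ in the link graph. By $(*)$, it equals $x[w;m]$ for some $w\in w_\tau+[-\lambda,\lambda]^d$. Since $x[w;n]$ determines $x[w;m]$, we get $|W|\ge|S_0|\ge(1-\eta)t$.
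\item \emph{It is determined by a list of $2^d|R|$ elements of $S$.} The blocks contributed by $\tau$ lie in a cube of side $n+2\lambda\le2m$. This cube is covered by the $m$-blocks at its $2^d$ corners, and these belong to $S$.
\end{itemize}

Fix $t$ with $n^{1/3}\le t\le M$. Then $(1+\delta t)\log M=o(t)$ and $n^d\eta\log q=o(1)$, uniformly in $t$. By Lemmas~\ref{lem:types} and~\ref{lem:count}, there are at most $q^te^{o(t)}$ choices for $m$ and for a connected set $S$ of $m$-blocks whose parameters satisfy \eqref{eq:params}. Given $S$, there are $e^{o(t)}$ choices for the list. Thus $W$ belongs to a deterministic family of at most $q^te^{o(t)}$ sets, each of size at least $(1-\eta)t$. The probability that $T$ contains one of them is at most
\[
q^te^{o(t)}(c_0/q)^{(1-\eta)t}=c_0^{\,t}e^{o(t)} .
\]
Summing over $t\ge n^{1/3}$ proves the claim.

Call a configuration \emph{short} if its orbit has size less than $n^{1/3}$. Any two short configurations are both invariant under $k\Z^d$ for some $1\le k<n^{2/3}$. So they are equal as soon as they agree on a cube of side at least $n/2$.

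If $t<n^{1/3}$, then \eqref{eq:params} forces the integers $b$ and $z$ to vanish, and $S$ is a torus. In this case $x$ agrees with a short configuration $y_v$ on the cube of side $\lceil2n/3\rceil$ with corner $v$. For adjacent $v,v'$ these cubes share a cube of side at least $n/2$, so $y_v=y_{v'}$. By the claim, therefore, w.h.p.\ every element of $X$ is short, and $X$ is finite.

Distinct short configurations have distinct $n$-blocks at the origin. So an orbit $\gamma$ of short configurations has exactly $|\gamma|$ different $n$-blocks, and no two such orbits share one. It follows that $X$ contains no short configuration with probability exactly $\prod_{|\gamma|<n^{1/3}}(1-p^{|\gamma|})$. This differs from the full product by at most $\sum_{t\ge n^{1/3}}a_d(t)c_0^t=o(1)$, which proves $(i)$.

\medskip
For $(ii)$, fix any $c_1<1$. A finite shift consists of periodic points, so $(i)$ covers the range $c\le c_1$. At least $q^t/2$ words of length $t$ are not powers of shorter words, so there are at least $q^t/(2t)$ orbits of size $t$. Hence, at $c=c_1$,
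\[
\prod_\gamma(1-p^{|\gamma|})\le\exp\Big(-\sum_{t\ge1}\frac{c_1^t}{2t}\Big)=\sqrt{1-c_1}.
\]
By $(i)$ and monotonicity, for all $c\ge c_1$ the probability that $X$ has no periodic point is at most $\sqrt{1-c_1}+o(1)$. Letting $c_1\to1$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:entropy}, lower bound}

In this section and the next, $\ell=\lceil\log^2q\rceil$ and $N=\ell^d$. By Theorem~\ref{thm:wang}, w.h.p.\ a tiling exists and $h(T)\ge0$. We may therefore assume that $c\ge1+1/\log q$.

Consider the colourings of the $dN$ faces of the grid $(\Z/\ell\Z)^d$ in which no colour is repeated within a direction. There are $(1-o(1))q^{dN}$ of them, and each uses $N$ distinct tiles. Let $Y$ count those whose tiles all belong to $T$, so that $\E Y=(1-o(1))c^N$.

For two such colourings $x$ and $y$, let $A$ be the set of cells at which $y$ has a tile used by $x$. Since $x$ repeats no colour, tiles on adjacent cells of $A$ are adjacent in the same way in $x$. So on each of the $\kappa(A)$ components of $A$, the colouring $y$ is a translate of $x$. These components correspond to the stable sets of \cite{NPS}.

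If $\partial(A)$ faces separate $A$ from its complement, then the cells of $A$ have $d|A|+\partial(A)/2$ faces altogether. Given $x$ and $A$, there are thus at most $N^{\kappa(A)}q^{dN-d|A|-\partial(A)/2}$ choices for $y$. The pair uses $2N-|A|$ tiles, and so
\[
\frac{\E Y^2}{(\E Y)^2}\le(1+o(1))\sum_AN^{\kappa(A)}q^{-\partial(A)/2}c^{-|A|}.
\]
The empty set contributes $1$ to the sum, and the whole grid contributes $Nc^{-N}=o(1)$. Every other set has $1\le\kappa(A)\le\partial(A)$, and at most $2(dN)^j$ sets have $\partial(A)=j$. These sets contribute at most $\sum_{j\ge1}2(dN^2q^{-1/2})^j=o(1)$. By Chebyshev's inequality, w.h.p.\ $Y\ge c^N/2$.

Cut the grid open into a cube, along $dN/\ell$ faces. At least $Yq^{-dN/\ell}$ of the colourings counted by $Y$ agree on these faces. They give patches with a common boundary whose opposite sides match, so we can fill each cube of a partition of $\Z^d$ with any one of them. Hence
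\[
h(T)\ge\frac1N\log\big(Yq^{-dN/\ell}\big)\ge\log c-o(1). \tag*{\qed}
\]

\section{Proof of Theorem \ref{thm:entropy}, upper bound}

\noindent\textbf{Case 1:} $c\ge\log^2q$.

The number of tiles in $T$ with prescribed minus faces is binomial with mean $c$. By Chernoff's inequality, w.h.p.\ all $q^d$ of these numbers are at most $(1+o(1))c$. Fill a cube of side $k$ in lexicographic order. This shows that it has at most $q^{dk^{d-1}}((1+o(1))c)^{k^d}$ patches, and we let $k\to\infty$.

\medskip\noindent\textbf{Case 2:} $1\le c<\log^2q$.

By subadditivity, it suffices to show that w.h.p.\ there are at most $c^Ne^{o(N)}$ patches over $T$ on a cube $B$ of side $\ell$. The main step is to show that tiles can repeat within such a patch in only $e^{o(N)}$ ways.

Define $\beta=O(\log\log q/\log q)$ by $q^{\beta/2}=2c(2N)^{2d}$. There are at most $(2t)^{2dt}$ types of size $t$, connected or not. If such a type has excess $z<-\beta t$, then its expected number of copies in $T$ is at most $q^zc^t\le q^{-1/2}q^{-\beta t/2}c^t$. Summing over $t\le N$, we find that with probability at least $1-q^{-1/2}$,
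\begin{equation}\label{eq:sparse}
\text{every $S\subseteq T$ with $|S|\le N$ has at least $(d-\beta)|S|$ colours.}
\end{equation}

Assume \eqref{eq:sparse} and fix a patch on $B$ over $T$. Let $\nu(\tau)$ be the number of cells with tile $\tau$, and let $f(a)\le2N$ be the number of faces of the grid with colour $a$. If $a$ occurs on $\tau$ then $f(a)\ge\nu(\tau)$. So for every $j\ge1$,
\[
(d-\beta)\,|\{\tau:\nu(\tau)\ge j\}|\le|\{a:f(a)\ge j\}| .
\]
The function $\psi(u)=u\log(2eN/u)$, with $\psi(0)=0$, is increasing and concave on $[0,2N]$. Multiplying by $\psi(j)-\psi(j-1)$ and summing over $j\le 2N$ gives
\[
(d-\beta)\sum_\tau\psi(\nu(\tau))\le\sum_a\psi(f(a)).
\]
Let $g^-(a)\le f(a)$ be the number of cells which have $a$ on a minus face. Then $\sum_a(f(a)-g^-(a))=dN/\ell$. By concavity,
\[
\sum_a\psi(f(a))\le\sum_a\psi(g^-(a))+\frac{dN}{\ell}\psi(1)
\qquad\text{and}\qquad \sum_\tau\psi(\nu(\tau))\le N\psi(1).
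\]
Combining the last three inequalities, we obtain
\begin{equation}\label{eq:ent}
\sum_{i=1}^d\sum_\tau\nu(\tau)\log\frac{g^-(\tau_i^-)}{\nu(\tau)}
=d\sum_\tau\psi(\nu(\tau))-\sum_a\psi(g^-(a))\le\xi N,
\end{equation}
where $\xi=(\beta+d/\ell)\psi(1)=O((\log\log q)^2/\log q)$. The same holds for plus faces, with $g^+$ in place of $g^-$.

Call $\tau$ \emph{dominant} if $2\nu(\tau)$ exceeds both $g^-(\tau_1^-)$ and $g^+(\tau_1^+)$. All terms on the left of \eqref{eq:ent} are non-negative, so at most $2\xi N/\log2\le3\xi N$ cells carry tiles which are not dominant. Split the rows of $B$ in direction $1$ into these single cells and maximal runs of dominant tiles. This produces at most $N/\ell+6\xi N\le7\xi N$ \emph{segments}.

In direction $1$, a dominant tile can be followed by at most one dominant tile, and preceded by at most one. So the dominant tiles form disjoint paths and cycles. Regard every other tile of the patch as a path of its own. Number the tiles $1,\dots,t$ so that each path or cycle is an interval, in its natural order. The resulting labelling of $B$ is determined by five numbers from $[N]$ for each segment: its first cell, its length, its first label, and the two ends of the interval containing that label. Hence the labelling belongs to a deterministic family of size at most $(N^5+1)^{7\xi N}=e^{o(N)}$.

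Finally, fix a labelling with $t$ labels. A patch with this labelling is determined by the plus faces of its $t$ tiles and the $dN/\ell$ minus faces on the boundary of $B$. The expected number of such patches over $T$ is therefore at most
\[
q^{dt+dN/\ell}p^t=c^tq^{dN/\ell}\le c^Ne^{o(N)}.
\]
Summing over the family and applying Markov's inequality completes the proof. \qed

\medskip
We close with two remarks on Theorem~\ref{thm:wang}. First, it also holds for a uniformly random set of exactly $k$ tiles, with $c=k/q^d$. For $c\le2$, Chernoff's inequality lets us sandwich this set, with probability $1-O(1/q)$, between the Wang models with parameters $\max\{0,c-(\log q)/q\}$ and $c+(\log q)/q$. The claim follows because the events are monotone and, by \eqref{eq:ad}, $\Phi_d$ is Lipschitz. For $c>2$ it follows by monotonicity. Thus for every $k$, at most a $q^{-1+o(1)}$ fraction of the $k$-element tile sets are aperiodic.

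Second, no bound which is uniform in $p$ can be better than polynomial. For $d=2$ and $p=q^{-4}$, the set $T$ equals the aperiodic set of \cite{JR} with probability $\Omega(q^{-44})$. We do not know the correct exponent.

\end{document}
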